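\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ncal}{\mathcal N}
\newcommand{\xcal}{\mathcal X}
\newcommand{\ycal}{\mathcal Y}
\newcommand{\pcal}{\mathcal P}
\newcommand{\tom}{\tilde\omega}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\numberwithin{equation}{section}

\title{Limit laws for heat kernel random K\"ahler metrics}
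\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klevtsov and Zelditch defined random Bergman metrics of degree $k$ by running Brownian motion on positive Hermitian matrices for a time $t$, and computed their two point function. We find the limit law of the smooth statistics and of the area statistics as $k\to\infty$, uniformly in $t$, in every dimension and for every exterior power of the metric. The limit is a centered Gaussian with an explicit random variance. The statistics are asymptotically normal if and only if $\min(t_k,1/t_k)\to0$, so that normality fails at every fixed time. The proof gives a conditional Berry--Esseen bound which is uniform in $t$. At $t=\infty$ it is a rate of convergence for common zeros of Gaussian sections in every codimension, and this rate is optimal for the number of zeros in a domain.
\end{abstract}

\maketitle

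\section{Introduction}

In \cite{KZ}, Klevtsov and Zelditch introduced a family of random K\"ahler metrics which interpolates between a fixed background metric and the zero set of a random holomorphic section. Let $(L,h)$ be a positive line bundle over a compact connected complex manifold $M$ of dimension $m$. Write $dd^c=i\partial\bar\partial$ and $\omega_0=-dd^c\log h$. Let $s=(s_1,\dots,s_{N_k})^T$ be an orthonormal basis of $H^0(M,L^k)$. A positive Hermitian matrix $P$ defines the Bergman metric
\begin{equation}\label{berg}
\omega_P=\frac1k\,dd^c\log s^*Ps ,
\end{equation}
and we write $\omega_k$ for the metric with $P=I$. The {\it heat kernel measure} $\mu_t$ is the law at time $t$ of the diffusion on $\pcal_N=SL(N,\C)/SU(N)$, $N=N_k$, which starts at $I$ and is generated by the Laplacian of $\Tr(P^{-1}dP)^2$.

The main result of \cite{KZ} is an integral formula for the two point function of $\omega_P$ under $\mu_t$, in terms of the Berezin kernel
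\[
\rho(z,w)=\frac{|s(w)^*s(z)|^2}{|s(z)|^2|s(w)|^2}.
\]
That article leaves open the distribution of the smooth statistics $\int\varphi\,\omega_P$ and of the areas $\int_U\omega_P$. It suggests \cite[\S1.3]{KZ} that the former are asymptotically normal for general times $t=t_k$. The purpose of this article is to determine the limit laws of both, for every sequence $t_k$.

We work in any dimension and with any power $1\le p\le m$ of the metric; $p=m$ gives the random volume form. The statistics are
\begin{equation}\label{X}
X=\int_M\omega_P^p\wedge\varphi ,
\end{equation}
where $\varphi$ is of one of two types, each with a pair of exponents.
\begin{itemize}
\item[(S)] $\varphi$ is a real $C^3$ form of bidegree $(m-p,m-p)$ with $dd^c\varphi\wedge\omega_0^{p-1}\not\equiv0$. Here $\sigma=m+2$ and $\nu=m$.
\item[(D)] $\varphi=1_U\,\omega_0^{m-p}$, where $U$ is a domain with nonempty $C^2$ boundary. Here $\sigma=m+\frac12$ and $\nu=m-\frac12$.
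\end{itemize}
Type (S) includes $\varphi=\chi\,\omega_0^{m-p}$ for every nonconstant $C^3$ function $\chi$. Distances and the volume form $dv$ refer to the K\"ahler form $\omega_0/2$, and forms of top degree are identified with functions by means of $dv$. Throughout, $k$ is large enough in terms of $(M,L,h)$ and $\varphi$.

\subsection{Main results}

Call $\sum c_js_j$ a {\it standard section} if the $c_j$ are independent standard complex Gaussians. Let $Z_g=\frac1k dd^c\log|g|^2$ be the normalized zero current of a section $g$. Given a positive matrix with $p\times p$ blocks, define its {\it overlaps} $\theta=(\theta_1,\dots,\theta_p)\in[0,1)^p$ by
\begin{equation}\label{theta}
Q=\begin{pmatrix}H&R\\ R^*&H'\end{pmatrix},\qquad
\theta_i=\text{the squared singular values of }H^{-1/2}RH'^{-1/2}.
\end{equation}

\begin{theo}\label{T1}
Let $0<t<\infty$.
\begin{enumerate}
\item[(a)] There is a random summable sequence $x=(x_1\ge x_2\ge\cdots>0)$, whose law depends only on $t$, such that under $\mu_t$
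\begin{equation}\label{rep}
\omega_P\overset{\rm law}{=}\frac1k\,dd^c\log\sum_{j\ge1}x_j|f_j|^2 ,
\end{equation}
where the $f_j$ are independent standard sections, independent of $x$.
\item[(b)] We have $\E\,\omega_P^p=\omega_k^p$ and
\begin{equation}\label{twopt}
\E\big[\omega_P^p\boxtimes\omega_P^p\big]
=\E\bigwedge_{i=1}^p\Big(\omega_k\boxtimes\omega_k+\frac1{k^2}\,dd^c_z\,dd^c_w\,\Li_2(\theta_i\rho)\Big),
\end{equation}
where $\theta$ are the overlaps of a matrix with law $\mu_t$ on $\pcal_{2p}$.
\item[(c)] As $t\to\infty$ with $k$ fixed, $X$ converges in law to $\int Z_{f_1}\wedge\dots\wedge Z_{f_p}\wedge\varphi$.
\end{enumerate}
\end{theo}

For $p=1$, (b) expresses the bi-potential of \cite{KZ} as $\E\Li_2(\theta\rho)$, up to a constant. From now on $\omega_P$ is realized by \eqref{rep}. The overlaps are realized as those of $\sum_jx_j\xi_j\xi_j^*$, with independent standard Gaussian vectors $\xi_j\in\C^{2p}$; this gives them the law in (b). In view of (c) we allow $t=\infty$. Then $\omega_P^p$ means $Z_{f_1}\wedge\dots\wedge Z_{f_p}$, $\theta=\one=(1,\dots,1)$, and conditioning on $x$ is void.

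Let $\zeta_1,\zeta_2,\dots$ be independent standard Gaussian $(1,0)$-covectors at a point of $M$, so that $\E[i\zeta_j\wedge\bar\zeta_j]=\omega_0$. Put $\Xi_l=\bigwedge_{j\le l}i\zeta_j\wedge\bar\zeta_j$ and $\Xi_0=1$. For $1\le r\le p$ define
\begin{equation}\label{beta}
\beta_r=\begin{cases}
\displaystyle\pi^m\int_M\E\big(dd^c\varphi\wedge\omega_0^{p-r}\wedge\Xi_{r-1}\big)^2dv&\text{in case (S)},\\[10pt]
\displaystyle\frac{4^m\pi^{m-1/2}\,m!\,(m-1)!}{8(m-r+1)}\,\Vol(\partial U)&\text{in case (D)}.
\end{cases}
\end{equation}
In both cases $\beta_1>0$. For $\bn\in\mathbb Z_{\ge0}^p$ let $|\bn|$ be the sum of the entries and $r(\bn)$ the number of nonzero entries. Set
\begin{equation}\label{F}
F(\theta)=\sum_{\bn\ne0}\frac{\beta_{r(\bn)}}{|\bn|^\sigma}\,\theta_1^{n_1}\cdots\theta_p^{n_p},\qquad V_t=\E[F(\theta)\mid x].
\end{equation}
The series converges on $[0,1]^p$ because $\sigma>p$. Let $\ncal$ be a standard real Gaussian independent of $x$, and let $d_K$ be the Kolmogorov distance.

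\begin{theo}\label{T2}
Let $\varphi$ be of type {\rm(S)} or {\rm(D)}, and let $\Sigma^2=\Var(X\mid x)$. There are constants $C$ and $\delta_k\to0$, independent of $t$, such that for all $t\in(0,\infty]$, almost surely,
\begin{gather}
\big|k^\sigma\Sigma^2-V_t\big|\le\delta_kV_t,\label{varas}\\
\sup_{y\in\mathbb R}\big|\PP(X-\E X\le y\Sigma\mid x)-\PP(\ncal\le y)\big|\le Ck^{-\nu/2}.\label{BE}
\end{gather}
In particular $\Var X\sim k^{-\sigma}\E F(\theta)$ uniformly in $t$, and
\begin{equation}\label{law}
\sup_{0<t\le\infty}d_K\Big(\frac{X-\E X}{\sqrt{\Var X}},\ \sqrt{\frac{V_t}{\E V_t}}\;\ncal\Big)\longrightarrow0\qquad(k\to\infty).
\end{equation}
At $t=\infty$ the condition in {\rm(S)} can be weakened to $dd^c\varphi\not\equiv0$. In case {\rm(D)} with $p=m$ and $t=\infty$, the left side of \eqref{BE} is at least $ck^{-\nu/2}$ with $c>0$.
\end{theo}

On a Riemann surface, for example,
\begin{align*}
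\Var\int_M\varphi\,\omega_P&\sim\frac{\pi}{4k^3}\,\|\Delta\varphi\|_2^2\;\E\Li_3(\theta),\\
\Var\int_U\omega_P&\sim\frac{\sqrt\pi}{2k^{3/2}}\,{\rm Length}(\partial U)\;\E\Li_{3/2}(\theta),
\end{align*}
and the rates in \eqref{BE} are $k^{-1/2}$ and $k^{-1/4}$.

\begin{theo}\label{T3}
Let $\varphi$ be of type {\rm(S)} or {\rm(D)}, and let $t=t_k\in(0,\infty]$. Then $(X-\E X)/\sqrt{\Var X}$ converges in law to $\ncal$ if and only if $\min(t_k,1/t_k)\to0$. If $t_k\to t\in(0,\infty)$, it converges to $\sqrt{V_t/\E V_t}\,\ncal$, which is not Gaussian. Moreover $\E V_t\sim2p^2\beta_1t$ as $t\to0$, and $\E V_t\to F(\one)$ as $t\to\infty$.
\end{theo}

Thus the normality suggested in \cite{KZ} holds in the Mabuchi scaling $t_k=k^2N_kt$ and in the energy-entropy scaling $t_k=t/N_k$ of that article, and it is false for fixed $t$.

\subsection{Comparison with earlier work}

Earlier limit theorems concern the endpoint $t=\infty$. Sodin and Tsirelson \cite{ST} proved normality of smooth statistics of zeros in the model geometries. Shiffman and Zelditch \cite{ShZ,ShZ2} obtained the variance asymptotics in every codimension, and normality of smooth statistics for $p=1$. Nazarov and Sodin \cite{NS} treated sharp cutoffs for the Gaussian entire function. The strongest result we know is that of Guo \cite{Guo}, who proves the central limit theorem for smooth and domain statistics in every codimension, by truncating the Wiener chaos expansion. He also allows weights on $U$ and conditioning at finitely many points, which we do not consider. These central limit theorems come without a rate.

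At $t=\infty$, Theorem \ref{T2} supplies a rate, which is optimal for the number of common zeros in a domain. It also evaluates the Shiffman--Zelditch variance constants in every codimension as $F(\one)$. In case (S) this is the integral of a pointwise positive definite form in $dd^c\varphi$; positivity of the integral is due to Guo. For $t<\infty$ we know of no earlier limit theorem.

Part (a) of Theorem \ref{T1} follows quickly from known facts. One is the classification of unitarily invariant infinite matrices by Pickrell \cite{Pi} and Olshanski--Vershik \cite{OV}. The other is the consistency in $N$ of Brownian motion on $GL(N,\C)$, which Assiotis and Mirsajjadi \cite{AM} use to construct the edge limit of its singular values. Started from the identity, that limit was first obtained by Ahn \cite{Ahn}, and it is our sequence $x$. We include the short derivation. For \eqref{BE} we use Chatterjee's resampling method \cite{Cha}, in the form given by Lachi\`eze-Rey and Peccati \cite{LP}.

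\subsection{Discussion}

The proof rests on Crofton's formula. By \eqref{rep}, $\omega_P^p$ is an average of common zero currents of $p$-tuples of standard sections, and $\theta$ measures the correlation between two of these tuples. Estimates for zeros therefore pass to all $t$. When $t$ is small the average is much smaller than its terms. Hypercontractivity recovers the correct size, which makes the bounds uniform. Normality fails at fixed $t$ because the ratios $x_j/x_1$ remain random however large $k$ is.

We do not prove a lower bound matching \eqref{BE} in case (S), nor a rate for $\delta_k$. For $t<\infty$ we do not treat forms with $dd^c\varphi\not\equiv0$ and $dd^c\varphi\wedge\omega_0^{p-1}\equiv0$, which occur only when $1<p<m$.

\section{Bergman metrics}

Constants $C,c>0$ may depend on $(M,L,h)$, $p$ and $\varphi$, but never on $k$, $t$ or $x$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $d^c=\frac i2(\bar\partial-\partial)$.

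\subsection{Berezin kernel}

Let $B_k$ be the Bergman kernel for the inner product defined by $h^k$ and $dv$. Put $\ell(z,w)=\sqrt k\,{\rm dist}(z,w)$. We use three standard facts. First, $B_k(z,z)=(k/\pi)^m(1+O(1/k))$ in $C^\infty$, so that $\omega_k\to\omega_0$ in $C^\infty$ \cite{Z}. Second, by \cite{MM},
\begin{equation}\label{decay}
|\nabla^jB_k(z,w)|\le C_jk^{m+j/2}e^{-c\ell(z,w)}.
\end{equation}
Third, in holomorphic coordinates centered at $z_0$ in which $\omega_0=i\sum dz_j\wedge d\bar z_j$ at $z_0$,
\begin{equation}\label{scal}
\rho\big(u/\sqrt k,v/\sqrt k\big)\to e^{-|u-v|^2}\quad\text{in }C^\infty_{\rm loc},
\end{equation}
uniformly in $z_0$ \cite{DLM,ShZ}.

\begin{lem}\label{rho}
Let $\Lambda=\min(\ell,\ell^2)$. For $n\ge1$ and $0\le j\le4$,
\[
|\nabla^j\rho^n|\le C(nk)^{j/2}e^{-cn\Lambda}.
\]
Moreover, uniformly in $z$, the integral of $e^{-cn\Lambda(z,\cdot)}$ over $M$ is $O((nk)^{-m})$, and its integral over $\partial U$ is $O((nk)^{-m+1/2})$.
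\end{lem}

\begin{proof}
On the diagonal $\rho=1$ and $\nabla\rho=0$. For bounded $\ell$, the $C^2$ convergence in \eqref{scal} gives $\rho\le e^{-c\Lambda}$; for large $\ell$ this follows from \eqref{decay}. Also $|\nabla^j\rho|\le Ck^{j/2}e^{-c\Lambda}$ and $|\nabla\rho|\le C(k\Lambda)^{1/2}e^{-c\Lambda}$.

Consider a term of $\nabla^j\rho^n$ in which $l$ factors are differentiated, $a$ of them exactly once. It is at most
\[
Cn^lk^{j/2}\Lambda^{a/2}e^{-cn\Lambda}\le Cn^{l-a/2}k^{j/2}e^{-cn\Lambda/2},
\]
and $j\ge a+2(l-a)$. The last assertion follows from $\int_0^\infty e^{-cn\min(r,r^2)}r^{d-1}dr\le Cn^{-d/2}$.
\end{proof}

\subsection{Zeros of Gaussian sections}

For a standard section $g$ put $u_g=\log(|g|^2/|s|^2)$. At each point $u_g$ has the law of $\log|\xi|^2$, with $\xi$ a standard complex Gaussian. By Bertini's theorem, independent standard sections almost surely meet transversally. If $S$ is the intersection current of standard sections independent of $g$, the Poincar\'e--Lelong formula gives
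\begin{equation}\label{PL}
Z_g\wedge S=\omega_k\wedge S+\frac1k\,dd^c(u_gS).
\end{equation}
Since $\E u_g$ is constant, induction gives $\E[Z_{g_1}\wedge\dots\wedge Z_{g_p}]=\omega_k^p$. The same argument applies to independent copies of any nondegenerate centered complex Gaussian section, and gives Crofton's formula
\begin{equation}\label{crof}
\E[Z_{g_1}\wedge\dots\wedge Z_{g_p}]=\Big(\frac1k\,dd^c\log\E|g_1|^2\Big)^p .
\end{equation}
We also use the identity \cite{ShZ}
\begin{equation}\label{dilog}
\Cov(\log|\xi|^2,\log|\xi'|^2)=\Li_2\big(|\E\xi\bar\xi'|^2\big)
\end{equation}
for jointly complex Gaussian standard variables $\xi,\xi'$.

A {\it standard tuple} $g=(g_1,\dots,g_p)$ consists of independent standard sections. We write
\[
\xcal(g)=\int_MZ_{g_1}\wedge\dots\wedge Z_{g_p}\wedge\varphi .
\]
This depends only on the span of $g$. It is bounded, because the mass of the current is fixed by its cohomology class.

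\section{Heat kernel}

\subsection{Brownian motion and its corners}

Let $W$ be an $N\times N$ matrix of independent complex Brownian motions with $\E|W_{ab}(t)|^2=t$. Solve $dG=dW\,G$, $G(0)=I$, and put $Q_N(t)=e^{-Nt}G^*G$. By It\^o's formula, $Q=Q_N$ is a martingale with all moments finite, and
\begin{equation}\label{ito}
dQ_{ab}\,dQ_{cd}=2Q_{ad}Q_{cb}\,dt,\qquad \log\det Q_N(t)=-N^2t+2\Re\Tr W(t).
\end{equation}
Thus $\log\det Q_N(t)$ is Gaussian with mean $-N^2t$ and variance $2Nt$.

The generator $\sum Q_{ad}Q_{cb}\partial_{ab}\partial_{cd}$ is invariant under $Q\mapsto\gamma^*Q\gamma$, $\gamma\in GL(N,\C)$. It has the same principal symbol as the Laplacian of $\Tr(Q^{-1}dQ)^2$. The difference is an invariant vector field, hence a multiple of the generator of dilations. So $Q_N(t)/(\det Q_N(t))^{1/N}$ has law $\mu_t$. Scalar factors affect neither \eqref{berg} nor \eqref{theta}, and we work with $Q_N$.

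\begin{prop}\label{corner}
For $0<t<\infty$ there is a random summable sequence $x_1\ge x_2\ge\cdots>0$ such that, for every $N$,
\[
Q_N(t)\overset{\rm law}{=}\sum_jx_j\xi_j\xi_j^*,
\]
where the $\xi_j$ are independent standard Gaussian vectors in $\C^N$, independent of $x$.
\end{prop}

\begin{proof}
By \eqref{ito}, the upper left $n\times n$ corner of $Q_N$ solves the martingale problem of $Q_n$. The coefficients are smooth on the positive cone and $Q_n$ does not leave it, so the solution is unique. The laws of the $Q_N(t)$ are therefore consistent and unitarily invariant. They define a $U(\infty)$-invariant law on infinite nonnegative matrices.

By the classification theorem \cite{Pi,OV} and the ergodic decomposition \cite{BO}, every such law is that of $\gamma I+\sum x_j\xi_j\xi_j^*$. Here $\gamma\ge0$ and the summable sequence $x_1\ge x_2\ge\dots\ge0$ are random and independent of the Gaussian vectors. In our case $\det Q_N\ge\gamma^N$, while $N^{-1}\log\det Q_N\to-\infty$ in probability. Hence $\gamma=0$. Every $Q_N$ is invertible, so all $x_j$ are positive.
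\end{proof}

The sections $f_j=\xi_j^*s$ are independent and standard, so this proves Theorem \ref{T1}(a).

\subsection{The metric as an average of zero currents}

Fix $x$, and regard it as a diagonal matrix. Let $\eta$ be a $p\times\infty$ matrix of independent standard complex Gaussians, independent of $f=(f_1,f_2,\dots)^T$, and put
\[
A=(\eta x\eta^*)^{-1/2}\eta x^{1/2}.
\]
Then $AA^*=I_p$, so $Af$ is a standard tuple for each fixed $A$. On the other hand, for fixed $f$ the entries of $\eta x^{1/2}f$ are independent Gaussian sections with pointwise variance $\sum x_j|f_j|^2$. They have the same span as $Af$. By \eqref{crof},
\begin{equation}\label{avg}
X=\E_A\,\xcal(Af),
\end{equation}
where $\E_A$ integrates over $\eta$ only. For $t=\infty$, \eqref{avg} holds with $A=A_\infty=(I_p\ \ 0)$.

Let $A'$ be built from an independent copy $\eta'$. The squared singular values of $T=AA'^*$ are the overlaps of $\sum x_j\xi_j\xi_j^*$, where $\xi_j$ is the $j$th column of $\binom\eta{\eta'}$. So they are the variables $\theta_i$ of the introduction.

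Their size is governed by
\[
\kappa=\Big(\sum x_j^2\Big)^{1/2}\Big/\sum x_j\in(0,1],
\]
with $\kappa=1$ when $t=\infty$. In the next two lemmas $x$ is fixed.

\begin{lem}\label{over}
We have $\E\|T\|^6\le C\kappa^6$ and $c\kappa^2\le\E\sum_i\theta_i\le C\kappa^2$. Consequently $c\kappa^2\le V_t\le C\kappa^2$. For $t<\infty$ we also have $V_t=p^2\beta_1\kappa^2+O(\kappa^3)$.
\end{lem}

\begin{proof}
The case $t=\infty$ is trivial. Otherwise normalize $\sum x_j=1$, and put $H=\eta x\eta^*$, $H'=\eta'x\eta'^*$, $R=\eta x\eta'^*$. The entries of $R$, $H-I$ and $H'-I$ are centered quadratic forms in Gaussians, each of variance $\kappa^2$. Hence $D=\|R\|+\|H-I\|+\|H'-I\|$ satisfies $\|D\|_q\le C_q\kappa$ for all $q$. We claim that
\[
\|T\|\le CD,\qquad\|T-R\|\le CD^2 .
\]
For $D\le\frac12$, expand $T=H^{-1/2}RH'^{-1/2}$. For $D>\frac12$, use $\|T\|\le1$. The claim gives the upper bounds, and also
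\[
\E\sum\theta_i=\E\Tr TT^*=p^2\kappa^2+O(\kappa^3).
\]
Next, $\|R\|\le(1+D)\|T\|$, so
\[
\kappa^2\le\E\|R\|^2\le\E\big[\|T\|(1+D)D\big]\le C\kappa\,(\E\|T\|^2)^{1/2}.
\]
This is the lower bound. Finally, $0\le F(\theta)-\beta_1\sum\theta_i\le C(\sum\theta_i)^2$.
\end{proof}

The next lemma shows that averaging over $A$ gains a factor $\kappa$. Let $Y=(Y_1,Y_2,\dots)^T$ be independent copies of a centered complex Gaussian vector in a finite dimensional space.

\begin{lem}\label{gain}
Let $\Psi$ be a real function of $(Y_1,\dots,Y_p)$ which is in $L^6$, is even, and has mean zero. Then
\[
\|\E_A\Psi(AY)\|_6\le C\kappa\|\Psi\|_6 .
\]
\end{lem}

\begin{proof}
With independent copies $A_1,\dots,A_6$ of $A$, the sixth power of the left side is $\E\prod_{i=1}^6\Psi(A_iY)$. Fix the $A_i$ and put $\tau=\max_{i\ne j}\|A_iA_j^*\|$. We show that
\begin{equation}\label{six}
\Big|\E_Y\prod_i\Psi(A_iY)\Big|\le(25\tau)^6\|\Psi\|_6^6 .
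\end{equation}
This is H\"older's inequality if $25\tau\ge1$, and follows from independence if $\tau=0$.

Otherwise put $r^2=5\tau$. The block matrix $(A_iA_j^*)$ equals $I+J$, where $J$ has zero diagonal blocks and $\|J\|\le r^2$. Write
\[
I+J=r^2(I+J/r^2)+(1-r^2)I .
\]
Then $(A_iY)_i$ has the law of $(rU_i+\sqrt{1-r^2}\,U_i')_i$. Each $U_i$ and each $U_i'$ has the law of $(Y_1,\dots,Y_p)$, and the $U_i'$ are independent of one another and of $(U_i)_i$. Integrating out the $U_i'$ turns the left side of \eqref{six} into $|\E\prod_i(\mathcal O_r\Psi)(U_i)|\le\|\mathcal O_r\Psi\|_6^6$. Here $\mathcal O_r$ is the Mehler operator, which multiplies the $n$th Wiener chaos by $r^n$.

The function $\Psi$ has no components of order $0$ or $1$. So Nelson's hypercontractive inequality \cite[Chapter 5]{J} gives
\[
\|\mathcal O_r\Psi\|_6\le\|\mathcal O_{\sqrt5r}\Psi\|_2\le5r^2\|\Psi\|_2 .
\]
This proves \eqref{six}. By Lemma \ref{over}, $\E\tau^6\le C\kappa^6$.
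\end{proof}

\section{One and two point correlation functions}\label{S4}

Forms on $M\times M$ are treated as double forms, so that operations in $z$ and in $w$ commute.

\subsection{The exact formulae}

By \eqref{avg}, $\E[\omega_P^p\mid x]=\omega_k^p$. In particular $\E[X\mid x]=\E X$ and $\Var X=\E\Sigma^2$.

Now fix $A$ and $A'$. By the singular value decomposition of $T$, we may rotate $Af$ and $A'f$ by elements of $U(p)$ to obtain standard tuples $g,g'$ with the following property. The pairs $(g_i,g_i')$ are independent, and corresponding coefficients of $g_i$ and $g_i'$ have correlation $\sqrt{\theta_i}$. The rotations do not change the zero currents. By \eqref{dilog},
\[
\Cov(u_{g_i}(z),u_{g_i'}(w))=\Li_2(\theta_i\rho(z,w)),
\]
which is smooth when $\theta_i<1$. Let $S,S'$ be the intersection currents of the first $i-1$ entries of $g,g'$. By \eqref{PL} and Fubini's theorem,
\[
\E\big[(Z_{g_i}\wedge S)\boxtimes(Z_{g_i'}\wedge S')\mid S,S'\big]=K_{\theta_i}\wedge(S\boxtimes S'),
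\]
where
\begin{gather*}
K_{\theta_i}=\omega_k\boxtimes\omega_k+k^{-2}dd^c_zdd^c_w\Li_2(\theta_i\rho)=\sum_{n\ge0}\theta_i^nK^{(n)},\\
K^{(0)}=\omega_k\boxtimes\omega_k,\qquad K^{(n)}=(nk)^{-2}dd^c_zdd^c_w\rho^n .
\end{gather*}
By induction the two point current of $(g,g')$ is $\bigwedge_iK_{\theta_i}$. Averaging over $A$, $A'$ and $x$ proves Theorem \ref{T1}(b).

By Lemma \ref{rho}, $|K^{(n)}|\le C$ for all $n$. For $\theta\in[0,1)^p$ we therefore have
\begin{equation}\label{Fk}
F_k(\theta):=k^\sigma\Cov(\xcal(g),\xcal(g'))=k^\sigma\sum_{\bn\ne0}v_\bn\theta^\bn,\qquad
v_\bn=\iint(\varphi\boxtimes\varphi)\wedge\bigwedge_{i=1}^pK^{(n_i)} .
\end{equation}
The covariance is continuous on $[0,1]^p$, since $\xcal\in L^2$ and the Mehler operators are strongly continuous. Lemma \ref{coef} below shows that the series is continuous there too. So \eqref{Fk} holds on the closed cube, and for all $t\in(0,\infty]$
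\begin{equation}\label{Sig}
k^\sigma\Sigma^2=\E[F_k(\theta)\mid x].
\end{equation}

\subsection{Spatial scaling}

\begin{lem}\label{coef}
For $\bn\ne0$ we have $|v_\bn|\le C(k|\bn|)^{-\sigma}$, and $k^\sigma v_\bn\to\beta_{r(\bn)}|\bn|^{-\sigma}$ as $k\to\infty$.
\end{lem}

\begin{proof}
Write $n=|\bn|$ and $r=r(\bn)$, and arrange that $n_1\ge\dots\ge n_p$. The form $\Omega=\bigwedge_{i\ge2}K^{(n_i)}$ is bounded, and closed in each variable. Stokes' theorem gives, in cases (S) and (D) respectively,
\begin{align*}
v_\bn&=(n_1k)^{-2}\iint_{M\times M}\rho^{n_1}\,\Omega\wedge(dd^c\varphi\boxtimes dd^c\varphi),\\
v_\bn&=(n_1k)^{-2}\iint_{\partial U\times\partial U}d^c_zd^c_w\rho^{n_1}\wedge\Omega\wedge(\omega_0^{m-p}\boxtimes\omega_0^{m-p}).
\end{align*}
Since $n_1\ge n/p$, Lemma \ref{rho} gives the bound.

For the limit, fix $z$, use coordinates at $z$ as in \eqref{scal}, and put $w=v/\sqrt k$. By Lemma \ref{rho} and dominated convergence, we may replace $\rho$ by its Gaussian limit and $\omega_k$ by $\omega_0(z)$. The variable $v$ then ranges over a real subspace $E$. In case (S), $E=\C^m$. In case (D), $E$ is the tangent space of $\partial U$, which we take to be $\{\Re z_1=0\}$.

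For a constant $(1,0)$-form $\xi$, write $[\xi]=i\xi\wedge\bar\xi$ and $e_\xi(v)=e^{2i\Re\xi(v)}$. Then $d^ce_\xi=i(\Im\xi)e_\xi$ and $dd^ce_\xi=-[\xi]e_\xi$. Let $\xi_1,\dots,\xi_r$ be independent, with $\xi_i$ equal to $\sqrt{n_i}$ times a standard Gaussian covector. Then $e^{-n_i|v|^2}=\E e_{\xi_i}(v)$. Put $\zeta=\sum\xi_i$. The limit of $k^\sigma v_\bn$ is the integral over $z\in M$, respectively $z\in\partial U$, of
\begin{equation}\label{four}
\frac1{(n_1\cdots n_r)^2}\int_E\E\big[e_\zeta(v)J^2\big]dv
=\frac{(\pi/n)^{\dim E/2}}{(n_1\cdots n_r)^2}\;\E\big[J^2\ \big|\ (\Re\zeta)|_E=0\big].
\end{equation}
The equality is Fourier inversion. Here $J$ is the density on $E$ of
\[
dd^c\varphi\wedge\omega_0^{p-r}\wedge[\xi_2]\wedge\dots\wedge[\xi_r],\qquad\text{respectively}\qquad
\Im\xi_1\wedge\omega_0^{m-r}\wedge[\xi_2]\wedge\dots\wedge[\xi_r].
\]

In case (S) the condition is $\zeta=0$. Under it, each coordinate of $(\xi_2,\dots,\xi_r)$ has covariance matrix $(n_i\delta_{ij}-n_in_j/n)_{i,j\ge2}$, whose determinant is $n_1\cdots n_r/n$. Hence $[\xi_2]\wedge\dots\wedge[\xi_r]$ has the law of $(n_1\cdots n_r/n)\,\Xi_{r-1}$. So \eqref{four} equals
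\[
\pi^mn^{-m-2}\,\E\big(dd^c\varphi\wedge\omega_0^{p-r}\wedge\Xi_{r-1}\big)^2,
\]
as required.

In case (D) the condition says that $\zeta=a\,dz_1$, where $a$ is a real Gaussian of variance $n/2$. Since $\Im\xi_i\wedge[\xi_i]=0$, we may replace $\Im\xi_1$ by $\Im\zeta$. Thus
\[
J=\pm\frac a2\,[dz_1]\wedge\omega_0^{m-r}\wedge[\xi_2]\wedge\dots\wedge[\xi_r].
\]
This involves only the last $m-1$ coordinates of the $\xi_i$. They are independent of $a$ and have the covariance found above. So $J$ has the law of
\[
\frac a2\cdot\frac{n_1\cdots n_r}n\cdot2^m(m-r)!\,\Gamma,
\]
where $\Gamma$ is an independent Gram determinant of $r-1$ standard Gaussian vectors in $\C^{m-1}$. By Gram--Schmidt, $\Gamma$ is a product of independent Gamma variables of parameters $m-1,\dots,m-r+1$. Hence
\[
\E\Gamma^2=\frac{(m-1)!\,m!}{(m-r)!\,(m-r+1)!}.
\]
Substitution in \eqref{four} gives $n^{-m-1/2}\beta_r/\Vol(\partial U)$.
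\end{proof}

By the lemma and dominated convergence,
\[
\delta_k':=\sum_{\bn\ne0}\big|k^\sigma v_\bn-\beta_{r(\bn)}|\bn|^{-\sigma}\big|\to0 .
\]
Since $\theta^\bn\le\sum\theta_i\le F(\theta)/\beta_1$, we get $|F_k-F|\le(\delta_k'/\beta_1)F$ on $[0,1]^p$. With \eqref{Sig} this proves \eqref{varas}. By Lemma \ref{over} it also gives
\begin{equation}\label{low}
\Sigma^2\ge c\kappa^2k^{-\sigma}.
\end{equation}

Suppose that $t=\infty$ and that we only know $dd^c\varphi\not\equiv0$. The possible values of $\Xi_{p-1}$ span the real $(p-1,p-1)$-forms. So the integrand of $\beta_p$ is a positive definite quadratic form in $dd^c\varphi$, and $F(\one)>0$. As $F_k(\one)\to F(\one)$, both \eqref{varas} and \eqref{low} remain true.

\section{Conditional asymptotic normality}

In this section $x$ is fixed. Distances, volumes, masses and norms of forms are measured in the dilated metric, whose distance function is $\ell$. The form $\tom=k\omega_k$ is uniformly positive in this metric and has bounded derivatives.

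Let $\mathcal I\subset M$ be a maximal $1$-separated set, and let $\mathbb B_a(R)$ be the ball of radius $R$ about $a\in\mathcal I$. Choose a Borel partition $M=\bigsqcup M_a$ with $M_a\subset\mathbb B_a(1)$. Choose also a partition of unity $\{\chi_a\}$, with $\chi_a$ supported in $\mathbb B_a(2)$ and with uniformly bounded derivatives. We have $\#\mathcal I\le Ck^m$ and $\sum_ae^{-c\ell(z,a)}\le C$.

\subsection{Local functionals of zeros}

For a standard tuple put $S_l=S_l(g)=k^lZ_{g_1}\wedge\dots\wedge Z_{g_l}$, with $S_0=1$. This current is positive and has mean $\tom^l$. So for every integrable Borel form $\alpha$,
\begin{equation}\label{L1}
\E|\langle S_l,\alpha\rangle|\le C\|\alpha\|_{L^1}.
\end{equation}
A {\it local functional at} $y\in\mathcal I$ is a function $\ycal(g)$ of one of the two kinds
\begin{align*}
&\langle S_l,\alpha\rangle,&&\|\alpha\|_{L^\infty}+\|\alpha\|_{BV}\le C,\\
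&\langle S_{l-1},u_{g_l}\alpha\rangle,&&\|\alpha\|_{C^1}\le C.
\end{align*}
Here $1\le l\le p$, the real form $\alpha$ is supported in $\mathbb B_y(2)$, and the $BV$ norm includes the $L^1$ norm.

\begin{lem}\label{stab}
There is an exponent $\gamma=\gamma(m)>0$ with the following property. Let $g,g'$ be standard tuples such that the pairs $(g_i,g_i')$ are independent and jointly Gaussian. Suppose that $\E|g_i-g_i'|^2\le\varepsilon^2|s|^2$ on $\mathbb B_y(3)$ for each $i$. Then every local functional at $y$ satisfies
\[
\|\ycal(g)-\ycal(g')\|_6\le C\varepsilon^\gamma .
\]
\end{lem}

\begin{proof}
{\it Moments.} Let $\mathsf m_l(R)$ be the mass of $S_l$ in $\mathbb B_y(R)$. Suppose that $\alpha$ is bounded and supported in this ball. Minkowski's inequality, applied conditionally on $S_{l-1}$, gives
\begin{equation}\label{mink}
\|\langle S_{l-1},u_{g_l}\alpha\rangle\|_q\le C_q\|\alpha\|_{L^\infty}\|\mathsf m_{l-1}(R)\|_q .
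\end{equation}
Test \eqref{PL} against $\chi\tom^{m-l}$, where $\chi$ is a cutoff equal to $1$ on $\mathbb B_y(R)$ and supported in $\mathbb B_y(R+1)$. With \eqref{mink} this gives $\|\mathsf m_l(R)\|_q\le C_q\|\mathsf m_{l-1}(R+1)\|_q$. By induction these norms are bounded, and so $\|\ycal\|_{12}\le C$. By interpolation it now suffices to bound $\E|\ycal(g)-\ycal(g')|$ by a positive power of $\varepsilon$, for small $\varepsilon$.

{\it Smooth forms.} We have $|\log|\xi|-\log|\xi'||\le|\xi-\xi'|(|\xi|^{-1}+|\xi'|^{-1})$, and the reciprocal of a standard complex Gaussian is in $L^{3/2}$. So H\"older's inequality gives
\begin{equation}\label{uu}
\E|u_{g_i}(z)-u_{g_i'}(z)|\le C\varepsilon,\qquad z\in\mathbb B_y(3).
\end{equation}
Let $\alpha$ be smooth and supported in $\mathbb B_y(3)$. Replace the $g_i$ by the $g_i'$ one at a time. By \eqref{PL}, the $i$th step changes $\langle S_l,\alpha\rangle$ by $\langle S,(u_{g_i'}-u_{g_i})dd^c\alpha\rangle$. The current $S$ has the law of $S_{l-1}$ and is independent of $(g_i,g_i')$. Hence
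\[
\E|\langle S_l(g)-S_l(g'),\alpha\rangle|\le C\varepsilon\|\alpha\|_{C^2}.
\]

{\it Forms of bounded variation.} Let $\alpha$ be supported in $\mathbb B_y(2)$, and mollify it in coordinates at a small scale $\tau$. The result $\alpha_\tau$ satisfies
\[
\|\alpha-\alpha_\tau\|_{L^1}\le C\tau\|\alpha\|_{BV},\qquad\|\alpha_\tau\|_{C^2}\le C\tau^{-2m-2}\|\alpha\|_{L^1}.
\]
Apply \eqref{L1} to $\alpha-\alpha_\tau$ and the previous step to $\alpha_\tau$, with $\tau=\varepsilon^{1/(2m+3)}$. We obtain
\begin{equation}\label{BV}
\E|\langle S_l(g)-S_l(g'),\alpha\rangle|\le C\varepsilon^{1/(2m+3)}\|\alpha\|_{BV}.
\end{equation}
This settles functionals of the first kind.

{\it The second kind.} The difference equals
\[
\langle S_{l-1}(g),(u_{g_l}-u_{g_l'})\alpha\rangle+\langle S_{l-1}(g)-S_{l-1}(g'),u_{g_l'}\alpha\rangle .
\]
The first term is $O(\varepsilon)$ in $L^1$, by \eqref{uu} and independence. To the second we apply \eqref{BV} conditionally on $g_l'$. It remains to check that $\E\|u_{g_l'}\alpha\|_{BV}\le C$.

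For a standard section $b$, the function $u_b$ is almost surely in $W^{1,1}$. At a given point choose a holomorphic frame in which $|s|=1$ and $d|s|^2=0$. There $du_b=2\Re(db/b)$, and $db$ is Gaussian with $\E[i\,db\wedge d\bar b]=\tom$. So $\E|du_b|\le2\|db\|_3\|1/b\|_{3/2}\le C$, which completes the proof.
\end{proof}

\begin{lem}\label{dec}
Let $\lambda_k=k^{-(\sigma+\nu)/2}$. There is a set $\mathcal J\subset\mathcal I$ with $\#\mathcal J\le Ck^\nu$ such that
\[
\xcal={\rm const}+\lambda_k\sum_{y\in\mathcal J}\xcal_y,
\]
where each $\xcal_y$ is a sum of at most $p+1$ local functionals at $y$.
\end{lem}

\begin{proof}
For a $C^3$ form $\varphi$, iteration of \eqref{PL} gives
\begin{equation}\label{tel}
\xcal=\int\omega_k^p\wedge\varphi+k^{-p}\sum_{l=1}^p\sum_{y\in\mathcal I}\big\langle S_{l-1},u_{g_l}\,\chi_y\,dd^c\varphi\wedge\tom^{p-l}\big\rangle .
\end{equation}
In case (S) the dilated $C^1$ norm of $dd^c\varphi$ is $O(k^{-(m-p+1)})$. Since $\lambda_k=k^{-m-1}$, the lemma holds with $\mathcal J=\mathcal I$.

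In case (D), $\lambda_k=k^{-m}$. Put $\chi=\sum_{a\in U}\chi_a$, which equals $1_U$ outside the $2$-neighborhood of $\partial U$. Let $\mathcal J$ consist of the $O(k^{m-1/2})$ points of $\mathcal I$ within distance $5$ of $\partial U$. Apply \eqref{tel} to $\chi\omega_0^{m-p}$. Only $y\in\mathcal J$ contribute, and $dd^c(\chi\omega_0^{m-p})$ has $C^1$ norm $O(k^{-(m-p)})$. The remainder is
\[
k^{-m}\sum_{y\in\mathcal J}\big\langle S_p,\chi_y(1_U-\chi)(k\omega_0)^{m-p}\big\rangle .
\]
These forms are bounded in $L^\infty$ and in $BV$, because $\partial U$ has bounded area in each $\mathbb B_y(2)$.
\end{proof}

\subsection{Resampling}

A standard section is the Bergman projection of a white noise with values in $L^k$. Restricting the noise to the cells $M_a$, we write it as a sum $\sum_{a\in\mathcal I}b^a$ of independent Gaussian holomorphic sections. By \eqref{decay},
\begin{equation}\label{cell}
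\frac{\E|b^a(z)|^2}{|s(z)|^2}=\frac1{B_k(z,z)}\int_{M_a}|B_k(z,\cdot)|^2dv\le Ce^{-c\ell(z,a)},
\end{equation}
where $dv$ is still the undilated volume.

Decompose each $f_j$ in this way, independently. Then $X$ is a function of the independent variables $f^a=(f_j^a)_{j\ge1}$, $a\in\mathcal I$. Let $\Delta_a$ denote the change in a function when $f^a$ is replaced by an independent copy. We use the same notation for functions of a standard tuple. Put
\[
d_a=d_{aa}=\|\Delta_aX\|_6,\qquad d_{ab}=\|\Delta_a\Delta_bX\|_6\quad(a\ne b).
\]

\begin{lem}\label{diff}
There are numbers $0\le\gamma_a\le C$ with $\sum_a\gamma_a\le Ck^\nu$ such that
\[
d_a\le C\kappa\lambda_k\gamma_a,\qquad d_{ab}\le C\kappa\lambda_ke^{-c\ell(a,b)}.
\]
\end{lem}

\begin{proof}
By \eqref{cell} and Lemma \ref{stab}, $\|\Delta_a\xcal_y\|_6\le Ce^{-c\ell(a,y)}$. For $a\ne b$, the variable $\Delta_a\Delta_b\xcal_y$ is a difference of two copies of $\Delta_a\xcal_y$, and also of two copies of $\Delta_b\xcal_y$. So its norm is at most $Ce^{-c(\ell(a,y)+\ell(b,y))/2}$. Sum over $y\in\mathcal J$, and put $\gamma_a=\sum_{y\in\mathcal J}e^{-c\ell(a,y)}$. This gives the stated bounds for $\xcal$, without the factor $\kappa$.

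The functions $\Psi=\Delta_a\xcal$ and $\Psi=\Delta_a\Delta_b\xcal$ are even and centered. By \eqref{avg}, the corresponding difference of $X$ is $\E_A\Psi(AY)$, where $Y_j$ consists of the pieces of $f_j$ and their independent copies. Lemma \ref{gain} supplies the factor $\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We recall \cite[Theorem 4.2]{LP}, which applies to any square integrable function $X$ of finitely many independent variables with values in a Polish space. Fix an independent copy of the variables. For $\mathcal K\subset\mathcal I$, let $X^{\mathcal K}$ be the value of $X$ when the variables indexed by $\mathcal K$ are replaced by their copies. For $b\notin\mathcal K$ put $\Delta_bX^{\mathcal K}=X^{\mathcal K}-X^{\mathcal K\cup\{b\}}$. Define
\[
\Gamma=\frac12\sum_b\sum_{\mathcal K\not\ni b}\pi_{\mathcal K}\,\Delta_bX\,\Delta_bX^{\mathcal K},\qquad
\Gamma'=\frac12\sum_b\sum_{\mathcal K\not\ni b}\pi_{\mathcal K}\,\Delta_bX\,|\Delta_bX^{\mathcal K}| .
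\]
Here $\pi_{\mathcal K}^{-1}=\binom{\#\mathcal I}{\#\mathcal K}(\#\mathcal I-\#\mathcal K)$, so that $\sum_{\mathcal K\not\ni b}\pi_{\mathcal K}=1$ for each $b$. The cited theorem implies
\begin{equation}\label{LP}
d_K\Big(\frac{X-\E X}\Sigma,\ncal\Big)\le\frac{\sqrt{\Var\Gamma}+\sqrt{\Var\Gamma'}}{\Sigma^2}+\frac1{\Sigma^3}\sum_ad_a^3 .
\end{equation}

Resample $f^a$ and its copy together. For $b\ne a$, each factor $\Delta_bX^{\mathcal K}$ changes by a variable with the law of $\Delta_a\Delta_bX$. The terms with $b=a$ change by at most $d_a^2$ in $L^2$ altogether. So by H\"older's inequality, $\Gamma$ and $\Gamma'$ each change by at most $\sum_bd_bd_{ab}$ in $L^2$. The Efron--Stein inequality, Lemma \ref{diff} and Schur's test give
\[
\Var\Gamma+\Var\Gamma'\le\sum_a\Big(\sum_bd_bd_{ab}\Big)^2\le C(\kappa\lambda_k)^4\sum_b\gamma_b^2\le C(\kappa\lambda_k)^4k^\nu .
\]
Also $\sum_ad_a^3\le C(\kappa\lambda_k)^3k^\nu$. By \eqref{low}, $\Sigma^2\ge c(\kappa\lambda_k)^2k^\nu$. Therefore the right side of \eqref{LP} is $O(k^{-\nu/2})$, which proves \eqref{BE}. The nondegeneracy of $\varphi$ entered only through \eqref{low}, so the extension at $t=\infty$ follows as well.

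We proved \eqref{varas} in \S\ref{S4}. It shows that $\Sigma^2/\Var X=(1+O(\delta_k))V_t/\E V_t$. Since $d_K(\ncal,a\ncal)\le C|a-1|$ for $a$ near $1$, averaging \eqref{BE} over $x$ gives \eqref{law}.

Finally, in case (D) with $p=m$ and $t=\infty$, the variable $(k/2\pi)^mX$ is the number of common zeros in $U$. Its standard deviation is of order $k^{m-\sigma/2}=k^{\nu/2}$. An open interval between consecutive integers next to the mean has probability zero. The approximating Gaussian gives it mass at least $ck^{-\nu/2}$. This proves the lower bound. \qed

\section{The dependence on time}

It remains to decide when $V_t/\E V_t$ is close to a constant. Let $e_l$ be the $l$th elementary symmetric function of $x$, with $e_0=1$, and let $y_l=\sum_{j>l}x_j$. Then
\[
\frac{y_0\cdots y_{l-1}}{l!}\le e_l\le y_0\cdots y_{l-1}.
\]
The upper bound holds because the $i$th smallest of $l$ distinct indices is at least $i$. For the lower bound, write $l!e_l$ as a sum over ordered tuples of distinct indices, and note that deleting $i$ terms of $\sum x_j$ leaves at least $y_i$. Consequently
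\begin{equation}\label{gap}
\mathsf g:=\frac{y_p}{y_{p-1}}\asymp\frac{e_{p+1}e_{p-1}}{e_p^2}.
\end{equation}

Realize $Q_l$ as in Proposition \ref{corner}. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\det Q_l=\sum_{j_1<\dots<j_l}x_{j_1}\cdots x_{j_l}\,|\det(\xi_{j_1},\dots,\xi_{j_l})|^2 .
\end{equation}
So, given $x$, the ratio $\det Q_l/e_l$ is a convex combination of copies of a variable $D_l$, which is a product of independent Gamma variables of parameters $1,\dots,l$.

\begin{lem}\label{hier}
As $\mathsf g\to0$, uniformly in $x$, the row space of $A$ converges in probability to that of $A_\infty$. Hence $\E[F(\theta)\mid x]\to F(\one)$.
\end{lem}

\begin{proof}
Split $\eta=(\eta_0,\eta_1)$ and $x={\rm diag}(x',x'')$ after the first $p$ indices. The row space of $A$ is the graph of $x'^{-1/2}\eta_0^{-1}\eta_1x''^{1/2}$. The norm of this operator is at most $x_p^{-1/2}\|\eta_0^{-1}\|\,\|\eta_1x''^{1/2}\|_{HS}$. Moreover
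\[
x_p^{-1}\E\|\eta_1x''^{1/2}\|_{HS}^2=\frac{p\,y_p}{x_p}=\frac{p\,\mathsf g}{1-\mathsf g}.
\]
This proves the first assertion. It follows that $\theta\to\one$ in probability, and $F$ is continuous on $[0,1]^p$.
\end{proof}

\subsection{The limit as $t\to\infty$}\label{large}

By \eqref{CB} and Jensen's inequality,
\[
\E(\det Q_l/e_l)=l!,\qquad\E(\det Q_l/e_l)^{-1/2}\le\E D_l^{-1/2}<\infty .
\]
So $\log\det Q_l-\log e_l$ is tight, uniformly in $t$. By \eqref{ito}, $\log e_l=-l^2t+O(\sqrt t)$ in probability. Then \eqref{gap} gives $\log\mathsf g=-2t+O(\sqrt t)$ in probability. By Lemma \ref{hier} and boundedness, $V_t\to F(\one)$ in $L^1$.

Let $\tilde\theta$ be the squared singular values of $AA_\infty^*$. Lemma \ref{hier} also shows that $\tilde\theta\to\one$ in probability. By \eqref{avg}, Jensen's inequality and \eqref{Fk}, for fixed $k$,
\[
\E\,|X-\xcal(f_1,\dots,f_p)|^2\le2k^{-\sigma}\,\E\big[F_k(\one)-F_k(\tilde\theta)\big]\to0 .
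\]
This proves Theorem \ref{T1}(c).

\subsection{The limit as $t\to0$}\label{small}

By \eqref{ito},
\[
\E\,Q^{\otimes n}=\exp\Big(2t\sum_{a<b}\tau_{ab}\Big),
\]
where $\tau_{ab}$ transposes two tensor factors. Put $p_2=\sum x_j^2$. Proposition \ref{corner} then gives
\[
\E p_2=\E|Q_{12}|^2=2t+O(t^2),\qquad\E p_2^2=\E|Q_{12}Q_{34}|^2=4t^2+O(t^3).
\]
So $p_2/2t\to1$ in $L^2$.

Next, $e_1=\E[Q_{11}\mid x]$, and $\log Q_{11}$ is Gaussian with mean $-t$ and variance $2t$. By Jensen's inequality, $e_1\to1$ in $L^2$, and every negative moment of $e_1$ stays bounded. Hence $\kappa^2/2t=p_2/(2te_1^2)\to1$ in $L^{3/2}$. By Lemma \ref{over}, $V_t/t\to2p^2\beta_1$ in $L^1$.

\subsection{Fixed $t$}

\begin{prop}\label{nonconst}
For $0<t<\infty$, the variable $V_t$ is not almost surely constant. Its law depends continuously on $t$.
\end{prop}

\begin{proof}
Almost surely all $\theta_i<1$, and $\beta_1>0$. So $V_t<F(\one)$ almost surely. By Lemma \ref{hier}, the first assertion follows once we show that the essential infimum of $\mathsf g$ is zero.

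Suppose that it is positive. By \eqref{gap}, $e_p^2\le C'e_{p+1}e_{p-1}$ almost surely, for some constant $C'$. We compare high moments of the two sides. Jensen's and Minkowski's inequalities, applied to \eqref{CB}, give
\[
l!\,\|e_l\|_n\le\|\det Q_l\|_n\le\|D_l\|_n\|e_l\|_n\le(Cn)^l\|e_l\|_n\qquad(n\ge1).
\]
By \eqref{ito}, $\|\det Q_l\|_n=e^{-l^2t+ltn}$. Thus, for fixed $t$,
\[
\log\|e_l\|_n=ltn+O(\log n)\qquad(n\to\infty).
\]
For conjugate exponents $a,b$, H\"older's inequality gives
\[
\|e_p\|_{2n}^2\le C'\|e_{p+1}\|_{an}\|e_{p-1}\|_{bn}.
\]
Letting $n\to\infty$, we find $4p\le(p+1)a+(p-1)b$. The infimum of the right side over $a,b$ is $(\sqrt{p+1}+\sqrt{p-1})^2<4p$. This is a contradiction.

For continuity, observe that the $n$ consecutive diagonal $2p\times2p$ blocks of $Q_{2pn}(t)$ are independent given $x$. So
\[
\E V_t^n=\E\prod_{i=1}^nF(\theta^{(i)}),
\]
where $\theta^{(i)}$ are the overlaps of the $i$th block. The product is a bounded continuous function of $Q_{2pn}(t)$, which has continuous paths. Hence all moments of the uniformly bounded variable $V_t$ are continuous in $t$.
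\end{proof}

\subsection{Proof of Theorem \ref{T3}}

The asymptotics of $\E V_t$ were obtained in \S\ref{large} and \S\ref{small}. Those sections also show that $V_{t_k}/\E V_{t_k}\to1$ in $L^1$ whenever $\min(t_k,1/t_k)\to0$. In that case \eqref{law} gives asymptotic normality.

If $t_k\to t\in(0,\infty)$, then \eqref{law} and Proposition \ref{nonconst} give convergence to $\sqrt{V_t/\E V_t}\,\ncal$. This variable has variance $1$ and fourth moment
\[
\frac{3\,\E V_t^2}{(\E V_t)^2}>3,
\]
so it is not Gaussian. Finally, if $\min(t_k,1/t_k)\not\to0$, then a subsequence of $t_k$ has a limit in $(0,\infty)$, and normality fails along it. \qed

\end{document}
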